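\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\sc Proof.}}{\quad$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\G}{{\cal G}}
\newcommand{\wH}{\widehat H}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Large localizations of finite simple groups\\ by HNN extensions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"obel, Rodr\'{\i}guez and Shelah proved, under the generalized continuum
hypothesis, that the localizations of a non abelian finite simple group $H$
are unbounded in size. For this they embedded $H$, and more generally any
`suitable' torsion group, into a large simple, complete and co-hopfian group
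in which every embedding of $H$ is conjugation by a unique element.

We give a short proof of this embedding theorem. It uses only normal forms in
HNN extensions and the splitting of a stationary set. It works in ZFC, for
finite and infinite $H$, and in every regular cardinality
$\kappa\geq\aleph_2$ greater than $|\Aut(H)|$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A homomorphism of groups $\eta:H\to G$ is a {\it localization} if the map
\begin{equation}
\label{localization}
\Hom(G,G)\longrightarrow \Hom(H,G),\qquad \Phi\mapsto\Phi\eta,
\end{equation}
is bijective. Much of the work on this notion asks how closely $G$ must
resemble~$H$, and here we are concerned with the size of $G$. Libman
\cite{Lib} found localizations $A_n\to SO_{n-1}({\mathbb R})$ of alternating
groups, so $G$ can be infinite when $H$ is finite. This led Dror Farjoun to
ask whether the localizations of $A_n$ are bounded in cardinality.

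G\"obel, Rodr\'{\i}guez and Shelah \cite{GRS} showed under GCH that they are
not, as a consequence of the embedding theorem stated below. Their proof
combines small cancellation over amalgamated products with a game, due to
Hart, Laflamme and Shelah, on a partial order of approximations. G\"obel and
Shelah \cite{GS} removed GCH for finite $H$, using Shelah's Black Box and a
rigid system of abelian groups constructed by Corner and G\"obel.
Prze\'zdziecki \cite{P1,P2} found other large localizations of particular
finite groups, such as $M_{23}$. Recently Fournier-Facio \cite{FF} embedded
every group malnormally in a simple, complete and co-hopfian group. His
deduction is short, but it rests on Obraztsov's embedding theorems, which
come from graded small cancellation theory, and on Corson's large J\'onsson
groups.

Our proof needs none of these tools. The group is the union of a single chain
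of HNN extensions, which is written down without listing or predicting any
endomorphism. We use only the textbook facts recalled in
Section~\ref{preliminaries}.

Several ingredients are taken from earlier work. The chain starts at
$\Aut(H)$ as in \cite{GRS}. As there, simplicity comes from the device of
Higman, Neumann and Neumann \cite{HNN} of making elements conjugate. New
elements which centralize free subgroups are used to obtain rigidity in
\cite{GS}. They also appear in Brescia's ZFC construction \cite{Bre} of
complete existentially closed groups, which builds on Shelah \cite{She} and
eliminates automorphisms one at a time. Corson and Shelah \cite{CS} assign
subgroups to disjoint stationary sets and adjoin centralizing letters at the
ordinals in these sets. Our Lemma~\ref{HNN} is standard, and the normal form
argument in Proposition~\ref{identity} is a simpler relative of
\cite[Lemma~2.9]{GS} and \cite[Lemma~4.3]{Bre}. What appears to be new is the
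choice of the subgroups (\ref{U}) and the way in which
Proposition~\ref{double-coset} recovers an element from such a subgroup.

\bigskip
\noindent{\bf Main Theorem} {\it (In {\rm ZFC}.) Let $\kappa\geq\aleph_2$ be
a regular cardinal and let $H\neq 1$ be a suitable group with
$|\Aut(H)|<\kappa$. Then there is a group $\G\geq H$ of cardinality $\kappa$
such that:
\begin{itemize}
\item[{\rm (a)}] The subgroups isomorphic to $H$ generate $\G$.
\item[{\rm (b)}] Every monomorphism $H\to\G$ is conjugation by an element of
$\G$.
\item[{\rm (c)}] The centralizer of $H$ in $\G$ is trivial.
\item[{\rm (d)}] $\G$ is complete: its centre is trivial and its
automorphisms are inner.
\item[{\rm (e)}] $\G$ is co-hopfian: its injective endomorphisms are
surjective.
\item[{\rm (f)}] $\G$ is a simple group.
\end{itemize}
}

\medskip
\noindent{\bf Definition~1} (\cite{GRS}) Let $H$ be a group with trivial
centre, identified with the subgroup of inner automorphisms in
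$\wH=\Aut(H)$. We call $H$ {\it suitable} if it is a torsion group and no
other subgroup of $\wH$ is isomorphic to it.

\medskip
With this identification, {\it every automorphism of $H$ is conjugation by
exactly one element of $\wH$}. So the third condition in
\cite[Definition~1]{GRS}, that automorphisms of $H$ extend to inner
automorphisms of $\wH$, always holds. The Main Theorem of \cite{GRS} is the
case in which GCH holds, $\kappa=\lambda^+$ for the successor $\lambda$ of an
uncountable regular cardinal, and $|\wH|<\lambda$. The hypothesis $H\neq1$ is
tacit there, and is forced by (c).

The next three statements are drawn as in \cite{GRS}.

\medskip
\noindent{\bf Proposition~2} {\it Every non abelian finite simple group is
suitable.}

\medskip
\noindent
Indeed, $\wH/H$ is soluble by the Schreier conjecture, which follows from the
classification of finite simple groups. A copy of $H$ in $\wH$ is perfect,
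hence contained in $H$, hence equal to $H$.

\medskip
\noindent{\bf Corollary~3} {\it A suitable simple group $H$ has a
localization of cardinality $\kappa$ for every regular $\kappa\geq\aleph_2$
with $\kappa>|\wH|$.}

\medskip
\noindent{\bf Corollary~4} {\it For such $H$ and $\kappa$, the space $K(H,1)$
has a homotopical localization whose fundamental group has cardinality
$\kappa$.}


\section{Proof of the corollaries}

Let $H$ be suitable and simple, and take $\G$ from the Main Theorem. By (d),
(e) and (f), an endomorphism of $\G$ is either trivial or conjugation by some
$y\in\G$. By (b), (c) and the simplicity of $H$, a homomorphism $H\to\G$ is
either trivial or conjugation by a unique $y\in\G$. Hence
(\ref{localization}) is bijective for the inclusion $H\to\G$, which proves
Corollary~3.

For any groups $A$ and $B$, the space of pointed maps $K(A,1)\to K(B,1)$ is
weakly equivalent to the discrete set $\Hom(A,B)$. Therefore
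$$
{\rm map}_*(K(\G,1),K(\G,1))\longrightarrow{\rm map}_*(K(H,1),K(\G,1))
$$
is a weak equivalence. By definition this means that $K(H,1)\to K(\G,1)$ is a
homotopical localization, and Corollary~4 follows.


\section{Sketch of the proof}

We build $\G$ from $\G_0=\wH$ by $\kappa$ successive HNN extensions with
torsion-free associated subgroups. Then all torsion subgroups are conjugate
into $\wH$, and (b) and (c) need no steps of their own. Some steps make
elements of infinite order conjugate, which gives (f) and hence (a).

For (d) and (e) it remains to show that a monomorphism $\psi:\G\to\G$ which
fixes $H$ pointwise is the identity. Let $F$ consist of three elements of $H$
and one element $g\notin\wH$. At stationarily many stages $\delta$ we take
$\omega_1$ free generators $x$, introduced cofinally below $\delta$, and
adjoin a letter centralizing the group $U$ generated by the conjugates $x^f$
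with $f\in F$. At one of these stages a counting argument forces $\psi(U)$
into a conjugate of $U$. The last factors of normal forms then show that
$a\psi(F)b=F$ for some $a,b$, and from this we get $\psi(g)\in\wH g\wH$. Only
the identity can satisfy this for all $g$.


\section{Preliminaries on stationary sets, free products and HNN extensions}
\label{preliminaries}

Let $\kappa\geq\aleph_2$ be regular. A subset of $\kappa$ is {\it stationary}
if it meets every closed unbounded subset ({\it club}). We use three facts
from Jech \cite[Chapter~8]{Jech}. The limit ordinals closed under a given
function $\kappa\to\kappa$ form a club. The ordinals of cofinality $\omega$
form a stationary set, and so do those of cofinality $\omega_1$. Finally, by
Solovay's theorem \cite[Theorem~8.10]{Jech}, every stationary subset of
$\kappa$ is a disjoint union of $\kappa$ stationary sets.

For the group theory see Lyndon and Schupp \cite[Sections~IV.1, IV.2]{LS}. We
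write $w^c=c^{-1}wc$. Let $G$ be a group and $X$ a free group. Elements of
finite order in $G*X$ are conjugate into $G$. Each $w\in(G*X)\setminus G$ has
a unique normal form
$$
w=g_0x_1g_1\cdots x_ng_n
\qquad (n\geq1,\quad 1\neq x_i\in X,\quad g_i\in G,\quad
g_1,\dots,g_{n-1}\neq1).
$$
We call $g_n$, which may be trivial, the {\it tail} of $w$. If $w$ has tail
$q$ and $c\in G$, then $w^c$ has tail $qc$.

Let $\theta:U\to V$ be an isomorphism between subgroups of $G$, and let
$$
G^*=\langle G,t\,:\,u^t=\theta(u)\mbox{ for }u\in U\rangle
$$
be the HNN extension with {\it associated subgroups} $U$ and $V$. It contains
$G$, and its elements of finite order are conjugate into $G$. Every
$s\in G^*$ has an expression
\begin{equation}
\label{reduced}
s=g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_n}g_n
\qquad(g_i\in G,\quad \varepsilon_i=\pm1)
\end{equation}
which is {\it reduced}, that is, has no subword $t^{-1}ut$ with $u\in U$ or
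$tvt^{-1}$ with $v\in V$. By Britton's Lemma, a reduced expression with
$n\geq1$ represents an element outside~$G$.

\begin{lemma}
\label{HNN}
Let $s\in G^*\setminus G$.
\begin{itemize}
\item[{\rm (i)}] If $s$ centralizes a subgroup $W\leq G$, then $W^y\leq U$ or
$W^y\leq V$ for some $y\in G$.
\item[{\rm (ii)}] If $U$ is torsion-free and $a,b\in G$ are non trivial
elements of finite order, then $a^sb$ has infinite order.
\end{itemize}
\end{lemma}
\begin{proof}
Write $s$ in reduced form (\ref{reduced}), so $n\geq1$. For $w\in G$ the
expression
$$
w^s=g_n^{-1}t^{-\varepsilon_n}\cdots t^{-\varepsilon_1}\,w^{g_0}\,
t^{\varepsilon_1}\cdots t^{\varepsilon_n}g_n
$$
is reduced unless $w^{g_0}$ lies in $U$ (if $\varepsilon_1=1$) or in $V$ (if
$\varepsilon_1=-1$). For $w\in W$ it represents $w\in G$, so it is not
reduced. This gives (i) with $y=g_0$.

For (ii), expand $(a^sb)^m$ with $m\geq1$ in the same way. A reduction could
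occur only at an entry $a^{g_0}$ or $g_nbg_n^{-1}$. These are non trivial
elements of finite order, so they lie in neither $U$ nor $V$. Hence
$(a^sb)^m\neq1$.
\end{proof}


\section{The chain of approximations to $\G$}

Let $H$ and $\kappa$ be as in the Main Theorem. Since $H$ is not abelian, we
can fix a three-element subset $E\subseteq H$ with $1\in E$. By Solovay's
theorem there are pairwise disjoint stationary subsets of $\kappa$,
$$
T(g,g')\quad\mbox{and}\quad S(g,\beta)\qquad(g,g',\beta\in\kappa),
$$
such that the members of $T(g,g')$ have cofinality $\omega$ and those of
$S(g,\beta)$ have cofinality~$\omega_1$. Discarding a bounded set, we assume
that all members of $S(g,\beta)$ exceed~$\beta$. The groups below will have
subsets of $\kappa$ as underlying sets, so that their elements occur among
the indices $g,g'$.

\begin{definition}
\label{chain}
{\rm Let $\G_0=\wH$, and take unions at limit ordinals $\leq\kappa$. For
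$\delta<\kappa$ let $\G_{\delta+1}$ be the following HNN extension of
$\G_\delta$.
\begin{enumerate}
\item {\it Conjugation step.} If $\delta\in T(g,g')$, where $g$ and $g'$ are
elements of infinite order in $\G_\delta$, put
$\G_{\delta+1}=\langle\G_\delta,t_\delta\,:\,g^{t_\delta}=g'\rangle$.
\item {\it Ladder step.} If $\delta\in S(g,\beta)$, where
$g\in\G_\beta\setminus\wH$, choose a cofinal subset $L$ of $\delta$ of order
type $\omega_1$ consisting of successor ordinals greater than $\beta$. Put
\begin{equation}
\label{U}
F=E\cup\{g\},\qquad
U_\delta=\langle\,(t_\alpha)^f\,:\,\alpha\in L,\ f\in F\,\rangle\leq\G_\delta,
\end{equation}
and $\G_{\delta+1}=\langle\G_\delta,t_\delta\,:\,u^{t_\delta}=u
\mbox{ for }u\in U_\delta\rangle$.
\item {\it Free step.} In all other cases, and in particular when $\delta$ is
a successor ordinal, put $\G_{\delta+1}=\G_\delta*\langle t_\delta\rangle$.
\end{enumerate}
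Finally let $\G=\G_\kappa$.}
\end{definition}

By induction $|\G_\delta|\leq|\wH|+|\delta|+\aleph_0<\kappa$ for
$\delta<\kappa$, so there is always room in $\kappa$ for the new elements. By
continuity, each element of $\G\setminus\G_\delta$ lies in
$\G_{\gamma+1}\setminus\G_\gamma$ for some $\gamma\geq\delta$.

Consider a ladder step $\delta$, with $\beta$, $L$ and $F$ as above. For
$\beta\leq\xi<\delta$ put
$$
X_\xi=\langle\,t_\alpha\,:\,\alpha\in L,\ \alpha\geq\xi\,\rangle.
$$
Each of these $t_\alpha$ was adjoined freely to a group containing $\G_\xi$
and all earlier letters. Hence $X_\xi$ is a free group and
$\langle\G_\xi,X_\xi\rangle=\G_\xi*X_\xi$. This free product contains
$U_\delta$, because $\G_\xi$ contains $F$ and all $t_\alpha$ with
$\alpha<\xi$. Let $\rho_\xi:\G_\xi*X_\xi\to\G_\xi$ be the retraction which
kills $X_\xi$.

\begin{lemma}
\label{ladder}
With this notation the following hold.
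\begin{itemize}
\item[{\rm (i)}] $U_\delta$ is uncountable and torsion-free, and
$\rho_\beta(U_\delta)=1$.
\item[{\rm (ii)}] $U_\delta\cap\G_\xi$ is countable.
\item[{\rm (iii)}] In $\G_\xi*X_\xi$, every $u\in U_\delta\setminus\G_\xi$
has its tail in $FU_\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $1\in F$, the group $U_\delta$ contains $t_\alpha$ for all
$\alpha\in L$. Its generators lie in the kernel of $\rho_\beta$. This kernel
meets each conjugate of $\G_\beta$ in $\G_\beta*X_\beta$ trivially, so it is
torsion-free.

(ii) The retraction $\rho_\xi$ maps $U_\delta$ onto the countable group
$$
P=\langle\,(t_\alpha)^f\,:\,\alpha\in L,\ \alpha<\xi,\ f\in F\,\rangle
\leq U_\delta\cap\G_\xi .
$$
It fixes $U_\delta\cap\G_\xi$ pointwise, so $U_\delta\cap\G_\xi=P$.

(iii) The element $u$ is a product of elements of $P$ and elements $x^f$ with
$x\in X_\xi$ and $f\in F$. Moving the former to the right by the rule
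$p\,x^k=x^{kp^{-1}}p$, we obtain
$$
u=x_1^{k_1}\cdots x_n^{k_n}\,p
=k_1^{-1}\,x_1\,(k_1k_2^{-1})\,x_2\cdots x_n\,(k_np)
$$
with $x_i\in X_\xi$, $k_i\in FP$ and $p\in P$. Here $n\geq1$ since
$u\notin\G_\xi$. If $n$ is chosen minimal, then all $x_i\neq1$ and
$k_i\neq k_{i+1}$. So the right hand side is the normal form of $u$, and the
tail is $k_np\in FP$.
\end{proof}

By part (i), all associated subgroups in Definition~\ref{chain} are
torsion-free. This controls the torsion of $\G$.

\begin{lemma}
\label{torsion}
{\rm (i)} If $1\neq h\in H$, $s\in\G$ and $h^s\in\wH$, then $s\in\wH$.

\noindent
{\rm (ii)} For $\alpha\leq\kappa$, every torsion subgroup of $\G_\alpha$ is
conjugate in $\G_\alpha$ to a subgroup of~$\wH$.
\end{lemma}
\begin{proof}
Let $a,b\in\wH$ be non trivial elements of finite order. If
$s\in\G\setminus\wH$, then $s\in\G_{\gamma+1}\setminus\G_\gamma$ for some
$\gamma$, and so $a^sb$ has infinite order by Lemma~\ref{HNN}(ii). Taking
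$a=h$ and $b=(h^s)^{-1}$ gives (i).

For (ii), let $K\neq1$ be a torsion subgroup of $\G_\alpha$. By induction on
$\alpha$, each element of finite order in $\G_\alpha$ is conjugate in
$\G_\alpha$ into $\wH$. So we may assume that there is $1\neq a\in K\cap\wH$.
For every $s\in K$ the element $a^sa\in K$ has finite order, and therefore
$s\in\wH$.
\end{proof}

The next lemma shows that later steps cannot imitate a ladder step.

\begin{lemma}
\label{centralizer}
Let $\delta$ be a ladder step. If an uncountable subgroup $W\leq\G_\delta$ is
centralized by some $s\in\G\setminus\G_\delta$, then $W^y\leq U_\delta$ for
some $y\in\G_\delta$.
\end{lemma}
\begin{proof}
Let $s\in\G_{\gamma+1}\setminus\G_\gamma$, where $\gamma\geq\delta$. By
Lemma~\ref{HNN}(i) there is $y\in\G_\gamma$ such that $W^y$ lies in an
associated subgroup of step $\gamma$. Since $W$ is uncountable, $\gamma$ is a
ladder step and $W^y\leq U_\gamma$. Suppose that $\gamma>\delta$. As $\gamma$
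is a limit ordinal, $\G_\xi$ contains both $W$ and $y$ for all sufficiently
large $\xi<\gamma$. Then $W^y\leq U_\gamma\cap\G_\xi$, contrary to
Lemma~\ref{ladder}(ii). Hence $\gamma=\delta$.
\end{proof}


\section{Monomorphisms fixing $H$}

In this section $\psi:\G\to\G$ is a monomorphism with $\psi(h)=h$ for all
$h\in H$.

\begin{proposition}
\label{double-coset}
If $g\in\G\setminus\wH$, then $\psi(g)\in\wH g\wH$.
\end{proposition}
\begin{proof}
Choose $\beta<\kappa$ with $g,\psi(g)\in\G_\beta$. Since $\psi$ is injective
and $\kappa$ is regular, for each $\alpha<\kappa$ there is $\alpha'<\kappa$
with $\psi(\G_\alpha)\cup\psi^{-1}(\G_\alpha)\subseteq\G_{\alpha'}$. The
stationary set $S(g,\beta)$ contains a limit ordinal $\delta$ closed under
$\alpha\mapsto\alpha'$, and then $\psi^{-1}(\G_\delta)=\G_\delta$. This
$\delta$ is a ladder step with $F=E\cup\{g\}$. We use the notation attached to
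it, and write $U=U_\delta$. Note that $F$ and $\psi(F)$ are contained in
$\G_\beta$.

The uncountable group $\psi(U)\leq\G_\delta$ is centralized by
$\psi(t_\delta)\notin\G_\delta$. By Lemma~\ref{centralizer} we have
$\psi(U)^y\leq U$ for some $y\in\G_\delta$, say $y\in\G_\xi$ with
$\beta\leq\xi<\delta$. As $U\cap\G_\xi$ is countable, there is $\alpha\in L$
with $\psi(t_\alpha)^y\in U\setminus\G_\xi$. Thus $z=\psi(t_\alpha)$ lies in
$(\G_\xi*X_\xi)\setminus\G_\xi$; let $q$ be its tail. For $f\in F$ we have
$\psi(f)y\in\G_\xi$, so the element
$$
z^{\psi(f)y}=\psi\bigl((t_\alpha)^f\bigr)^y\in U\setminus\G_\xi
$$
has tail $q\,\psi(f)\,y$. Lemma~\ref{ladder}(iii) yields
\begin{equation}
\label{tails}
q\,\psi(f)\,y\in FU\qquad\mbox{for all }f\in F.
\end{equation}

We claim that $q$ and $y$ lie in the group $M=\G_\beta*X_\beta$, which
contains $FU$. Take $1\neq h\in E$. By (\ref{tails}) both $qy$ and $qhy$ lie
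in $M$, hence so does $h^y=(qy)^{-1}(qhy)$. Having finite order, $h^y$ is
conjugate in $M$ into $\G_\beta$, and from there into $\wH$ by
Lemma~\ref{torsion}(ii). So $h^{ym}\in\wH$ for some $m\in M$. By
Lemma~\ref{torsion}(i) we get $ym\in\wH\leq M$. Hence $y\in M$, and then
$q\in M$.

We may therefore apply $\rho_\beta:M\to\G_\beta$ to (\ref{tails}). It kills
$U$ and fixes $F$ and $\psi(F)$ pointwise. With $a=\rho_\beta(q)$ and
$b=\rho_\beta(y)$, we find that
$$
f\mapsto a\,\psi(f)\,b
$$
is an injective map of $F=E\cup\{g\}$ into itself, and so a permutation. As
$|E|=3$, two distinct elements $e,e'\in E$ are mapped into $E$. Then
$$
(e^{-1}e')^b=(aeb)^{-1}(ae'b)\in H.
$$
Hence $b\in\wH$ by Lemma~\ref{torsion}(i), and $a\in\wH$ because $aeb\in H$.
So the permutation maps $E$ into $\wH$. Since $g\notin\wH$, the preimage of
$g$ must be $g$ itself, that is, $a\,\psi(g)\,b=g$.
\end{proof}

\begin{proposition}
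\label{identity}
$\psi$ is the identity.
\end{proposition}
\begin{proof}
Let $g\in\G$. Choose a successor ordinal $\alpha$ with
$g,\psi(g)\in\G_\alpha$, and put $x=t_\alpha$. By
Proposition~\ref{double-coset} we have $\psi(x)=axb$ with $a,b\in\wH$. For
$k\in H\cup\{g\}$ the same proposition gives
$$
a\,x\,\bigl(b\,\psi(k)\,a\bigr)\,x\,b=\psi(xkx)\in\wH\,xkx\,\wH .
$$
Comparing normal forms in $\G_\alpha*\langle x\rangle$, we obtain
$b\,\psi(k)\,a=k$. For $k=1$ this says that $b=a^{-1}$. For $k\in H$ it then
says that $a\in\wH$ centralizes $H$, so $a=b=1$. For $k=g$ it now says that
$\psi(g)=g$.
\end{proof}


\section{Proof of the Main Theorem}

We check the assertions for the group $\G$ of Definition~\ref{chain}.

\medskip
\noindent{\bf Cardinality:}
$\G$ is a subset of $\kappa$ and contains the $\kappa$ distinct letters
$t_\alpha$.

\medskip
\noindent{\bf Properties (b) and (c):}
Let $\varphi:H\to\G$ be a monomorphism. By Lemma~\ref{torsion}(ii) there is
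$y\in\G$ with $\varphi(H)^y\leq\wH$, and $\varphi(H)^y=H$ since $H$ is
suitable. So $h\mapsto\varphi(h)^y$ is an automorphism of $H$, hence
conjugation by some $a\in\wH$. Thus $\varphi$ is conjugation by $ay^{-1}$. An
element which centralizes $H$ lies in $\wH$ by Lemma~\ref{torsion}(i), and is
therefore trivial.

\medskip
\noindent{\bf Properties (d) and (e):}
Let $\psi:\G\to\G$ be any monomorphism. By (b), its composite with some inner
automorphism fixes $H$ pointwise. This composite is the identity by
Proposition~\ref{identity}, so $\psi$ is an inner automorphism. The centre of
$\G$ is trivial by (c).

\medskip
\noindent{\bf Properties (f) and (a):}
Any two elements $g,g'\in\G$ of infinite order are conjugate, because
$T(g,g')$ is unbounded in $\kappa$. Let $N$ be a normal subgroup containing
some $g\neq1$, and let $k\in\G$. Choose a successor ordinal $\alpha$ with
$g,k\in\G_\alpha$, and put $x=t_\alpha$. In $\G_\alpha*\langle x\rangle$ the
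elements $gg^x$, $kx$ and $x$ have infinite order. The first lies in $N$,
hence all three do, and $k\in N$. So $\G$ is simple. In particular it is
generated by the conjugates of $H$.\quad$\Box$


\begin{thebibliography}{99}

\bibitem{Bre} M. Brescia, {\it Complete existentially closed groups at
successor cardinals}, preprint (2026), arXiv:2612.00501.

\bibitem{CS} S. M. Corson and S. Shelah, {\it On $\kappa$-existentially
closed groups with few automorphisms}, preprint (2026), arXiv:2610.39700.

\bibitem{FF} F. Fournier-Facio, {\it An improved characterisation of inner
automorphisms of groups}, preprint (2026), arXiv:2604.05728.

\bibitem{GRS} R. G\"obel, J. L. Rodr\'{\i}guez and S. Shelah, {\it Large
localizations of finite simple groups}, J. Reine Angew. Math. {\bf 550}
(2002), 1--24. Statements are cited from arXiv:math/9912191.

\bibitem{GS} R. G\"obel and S. Shelah, {\it Constructing simple groups for
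localizations}, Comm. Algebra {\bf 30} (2002), 809--837. Statements are cited
from arXiv:math/0009089.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, {\it Embedding
theorems for groups}, J. London Math. Soc. {\bf 24} (1949), 247--254.

\bibitem{Jech} T. Jech, {\it Set Theory}, third millennium edition, Springer,
Berlin, 2003.

\bibitem{Lib} A. Libman, {\it A note on the localization of finite groups},
J. Pure Appl. Algebra {\bf 148} (2000), 271--274.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory},
Springer, Berlin, 1977.

\bibitem{P1} A. J. Prze\'zdziecki, {\it Large localizations of finite
groups}, J. Algebra {\bf 320} (2008); arXiv:0810.1632.

\bibitem{P2} A. J. Prze\'zdziecki, {\it An ``almost'' full embedding of the
category of graphs into the category of groups}, Adv. Math. {\bf 225} (2010);
arXiv:0912.0510.

\bibitem{She} S. Shelah, {\it Existentially-closed groups in $\aleph_1$ with
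special properties}, Bull. Soc. Math. Gr\`ece (N.S.) {\bf 18} (1977), 17--27.

\end{thebibliography}

\end{document}
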